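# With an oriented center, the continuous route to multi-chaos has no first bifurcation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saiki, Sanjuán and Yorke conjectured that a typical, continuously changing attractor passes from mono-chaos to multi-chaos at a periodic orbit bifurcation. We settle this for partially hyperbolic maps with one center direction whose orientation is preserved, in any dimension, invertible or not. In a $C^r$-generic family, $3\le r\le\infty$, the conjectured route *never* occurs: an attractor containing a nonhyperbolic periodic orbit already has orbits of two unstable dimensions. Bifurcations accumulate at the transition, but none of them comes first. It follows that a generic family of such diffeomorphisms leaves the transitive Anosov systems at a Kupka–Smale map. The other two conjectures of those authors hold generically in the same class. For a class of torus maps we exclude pair creation at the transition for almost every family, and we show that period doubling is a robust route when orientation is reversed.

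**Introduction.** Forecasting a chaotic system is harder when the number of directions in which errors grow varies from place to place. It is therefore useful to know how this variability first appears as a parameter is changed.

We use the language of Saiki, Sanjuán and Yorke [1]. A hyperbolic periodic orbit with $k$ unstable directions has **UD-$k$**. An attractor has **unstable dimension variability (UDV)** if two UD values occur in it. It is **multi-chaotic** if each of two values occurs on a dense set, and **mono-chaotic** if all its periodic orbits share one value. Three conjectures are made in [1]:

1. A UD value that occurs at all almost always occurs densely.
2. UDV implies multi-chaos.
3. If a typical attractor becomes multi-chaotic without a crisis, then this **multi-chaos bifurcation (MCB)** is a period-doubling, pitchfork, Hopf or pair-creation bifurcation of a periodic orbit.

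A useful example is the torus map
$$F_\alpha(x,y)=\Big(5x,\ 2y-\frac{\alpha}{4\pi}(1+\cos2\pi x)\sin 2\pi y\Big) \bmod 1,\qquad 0\le\alpha\le\tfrac32. \tag{1}$$
Its attractor is the whole torus. All periodic orbits are repellers until $\alpha=1$, when a pitchfork makes the origin a saddle. A perturbation that breaks the symmetry turns the pitchfork into a saddle-repeller bifurcation, which one expects to be the new MCB. We will see that it is not. Other saddles exist before it, and the same is true of the bifurcation that created each of those. The purpose of this paper is to show that this behavior is the rule.

**Maps with one center direction.** Let $M$ be a compact connected manifold, possibly with boundary, and fix $3\le r\le\infty$. Consider $C^r$ maps $F:M\to\operatorname{int}M$ with $DF$ everywhere invertible. We write $F\in\mathcal P$ if there are continuous invariant bundles $E^s\subset E^{cs}$ such that:

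- $E^{cs}/E^s$ is an oriented line bundle on which $DF$ acts by a factor $J>0$;
- $E^{cs}$ has codimension $u\ge1$;
- in suitable norms, $\|DF|E^s\|<\min(1,J)$, and $DF$ expands $TM/E^{cs}$ by more than $\max(1,J)$.

We allow $E^s=0$. These conditions are $C^1$-open. For diffeomorphisms they are the usual partial hyperbolicity with an invariantly oriented one-dimensional center. All results also hold if $\mathcal P$ denotes only the skew products $(dx \bmod 1,\ f(x,y))$, with $d\ge2$ an integer and $0<f_y<d$, on the torus or an annulus.

A periodic point of period $\ell$ has **center multiplier** $J_\ell$, the product of $J$ along $\ell$ steps. It has UD-$u$ if $J_\ell<1$, has UD-$(u+1)$ if $J_\ell>1$, and is nonhyperbolic if $J_\ell=1$.

A **family** $F_t\in\mathcal P$ is jointly $C^r$, with $t$ in a compact interval. **Generic** means belonging to a residual set. A **trapping region** is an open set $V$ with $F(\overline V)\subset V$, and its **core** is $\bigcap_n F^n(V)$. A **chaotic attractor** is a core that is the $\omega$-limit set of one of its points.

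An $\varepsilon$-chain is a finite sequence with $\operatorname{dist}(Fz_k,z_{k+1})\le\varepsilon$. We write $z\rightsquigarrow z'$ if $\varepsilon$-chains lead from $z$ to $z'$ for every $\varepsilon>0$. The map is **chain transitive** if this holds for all $z,z'$.

**The continuous route to multi-chaos.** Our main result concerns every parameter of a generic family.

**Theorem 1.** *A generic family in $\mathcal P$ has the following property for every $t$. Let $O$ be a nonhyperbolic periodic orbit of $F_t$, and assume one of the following.*

*(i) $O$ lies in a chaotic attractor $A$.*

*(ii) $A=M$ has no boundary, $F_t$ is chain transitive, and either $E^s\ne0$ or $F_t$ is not invertible.*

*Then $A$ contains hyperbolic periodic orbits with UD-$u$ and with UD-$(u+1)$.*

In a crisis the attractor collides with another invariant set. We take "without a crisis" to mean that near the transition the attractor is the core of one fixed trapping region.

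**Corollary 1.** *In a generic family, let $A_t$ be the core of a fixed trapping region for $t$ near $t_*$, and let $A_{t_*}$ be a chaotic attractor. Suppose $t_*$ is a limit of parameters without UDV. Then for each $\ell$ and all $t$ close enough to $t_*$, the orbits in $A_t$ of period at most $\ell$ are hyperbolic and have a common UD value. In particular, no periodic orbit in the attractor bifurcates at $t_*$.*

*If $t_*$ is also a limit of parameters with UDV, then nonhyperbolic orbits occur at parameters accumulating at $t_*$, and their periods tend to infinity.*

Thus Conjecture 3 fails at *every* continuous MCB of a generic family in $\mathcal P$. We show below that such transitions occur in all generic families near (1).

**Corollary 2.** *Take a generic family of diffeomorphisms in $\mathcal P$, with $E^s\neq0$, that starts at a transitive Anosov map. At the first parameter where the map is not Anosov, it is Kupka–Smale. That is, all periodic orbits are hyperbolic, and their stable and unstable manifolds are transverse.*

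This applies, for instance, to generic perturbations of Mañé's deformation of an Anosov map of the 3-torus [2], when the center eigenvalue is positive.

**Multi-chaos.** The same method shows that Conjectures 1 and 2 hold generically in $\mathcal P$.

**Theorem 2.** *For a generic $F\in\mathcal P$, every UD value that occurs in a chaotic attractor occurs on a dense subset of it. In a generic family this holds at every rational $t$.*

**The onset of UDV in the literature.** Conjecture 3 rests on examples, and the journal version [3] maintains it. Pereira *et al.* [4] observed in model systems an onset of UDV through orbits whose periods diverge. Corollary 1 proves that this is the generic behavior in $\mathcal P$. For surface diffeomorphisms, Horita, Muniz and Sabini [5] constructed a "positive probability" set of Kupka–Smale maps on the boundary of hyperbolicity, using cubic tangencies. Corollary 2 involves no tangency and covers all generic families in its class.

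Two ideas in our proof come from earlier work.

- Saddle-nodes with homoclinic connections are a known source of orbits with different UD values; see Díaz and Rocha [6] and Bonatti and Díaz [7]. Lemma 2 is a statement of this kind.
- Pushing a map along its center is the idea behind the $C^r$ closing lemma of Gan and Shi [8]. Shi and Wang [9] extended it to chains, assuming dynamical coherence and plaque expansivity. Lemma 1 is a version with a different proof, which needs neither assumption and allows us to leave a saddle-node untouched.

For $C^1$-generic diffeomorphisms, the conclusion of Theorem 2 follows from the work of Bonatti and Crovisier [10]. Crovisier and Potrie [11] give the current $C^1$ picture for one-dimensional center.

**Pushing along the center.** Fix $F\in\mathcal P$. A **stable disc** is a disc in a strong stable leaf; it is a point if $E^s=0$. An **unstable disc** is a $u$-dimensional disc whose angle with $E^{cs}$ exceeds a fixed small constant. We choose the constant so that the strong unstable manifolds used below qualify.

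We use the standard persistence of invariant cones [12] in the following form. Let $z_{k+1}=\Psi_k(z_k)$ for $0\le k<n$, where all $\Psi_k$ are $C^1$-close to $F$. Suppose $z_0$ lies in an unstable disc $\Delta$ and $z_n$ in a stable disc $\Sigma$. Then along this orbit there is an invariant splitting $E^u_k\oplus E^c_k\oplus E^s_k$ with $E^u_0=T\Delta$ and $E^s_n=T\Sigma$. Its angles are bounded below. The bundle $E^s_k$ contracts exponentially forward, and $E^u_k$ contracts exponentially backward, with constants independent of $n$. Moreover, $E_k^s$ and $E^s_k\oplus E^c_k$ are close to $E^s$ and $E^{cs}$, so the lines $E^c_k$ carry an invariant orientation.

Fix a smooth vector field $Y$ close to a continuous section of $E^{cs}$ that is positive modulo $E^s$. Its $E^c_k$ components are then positive and bounded away from $0$. For skew products take $Y=\partial_y$ and the flat metric. Given a smooth function $b\ge0$, set
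$$\Phi_\tau(w)=\exp_w\big(\tau\, b(w)Y(w)\big).$$

**Lemma 1.** *Given $b$ and $\rho>0$, there are $\varepsilon_0,C>0$, uniform for maps $C^1$-near $F$, with the following property. Suppose $\varepsilon<\varepsilon_0$ and*
$$\operatorname{dist}(Fz_k,z_{k+1})\le\varepsilon\, b(Fz_k),\qquad 0\le k<n.$$
*Let $\Delta$ be an unstable disc centered at $z_0$ and $\Sigma$ a stable disc centered at $z_n$, both of radius $\rho$. Then for some $|\tau|\le C\varepsilon$, the map $\Phi_\tau\circ F$ has an orbit of length $n$ from $\Delta$ to $\Sigma$, with endpoints within $C\varepsilon$ of $z_0$ and $z_n$.*

*Proof.* Choose smooth vector fields $X_k$, of $C^1$ size $O(\varepsilon)$, such that $\exp_w(b(w)X_k(w))=z_{k+1}$ at $w=Fz_k$. Define
$$\Psi_k(z)=\exp_w\big(b(w)[\tau Y(w)+\sigma X_k(w)]\big),\qquad w=Fz.$$
For $(\sigma,\tau)=(1,0)$ the given sequence is an orbit of the maps $\Psi_k$. We decrease $\sigma$ to $0$, adjusting $\tau$ and $z_0\in\Delta$ so that $z_n$ stays in $\Sigma$. Derivatives with respect to $\sigma$ must satisfy
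$$z'_{k+1}=D\Psi_k\,z'_k+b_k(\tau'\tilde Y_k+\tilde X_k),\qquad z_0'\in E^u_0,\quad z_n'\in E^s_n.$$
Here $b_k=b(Fz_k)$, the vector $\tilde Y_k$ is close to $Y$, and $|\tilde X_k|=O(\varepsilon)$. The center component of $z'_k$ vanishes at both ends. Therefore
$$\sum_k\omega_kb_k\big(\tau'\tilde Y^c_k+\tilde X_k^c\big)=0, \tag{2}$$
where $\omega_k>0$ is the center derivative from time $k+1$ to time $n$.

If all $b_k$ vanish at some stage, the current orbit is an orbit of $\Phi_\tau\circ F$ and we stop. Otherwise (2) determines $\tau'$. The coefficients of $\tau'$ have one sign, so $|\tau'|\le C\varepsilon$ however large the weights $\omega_k$ are.

The unstable components are now found backward from time $n$, and the stable components forward from time $0$. Both are geometric sums, so $|z'_0|,|z'_n|\le C\varepsilon$.

The linearized problem is thus uniquely solvable, and the implicit function theorem continues the orbit in $\sigma$. For small $\varepsilon_0$, our bounds keep $\tau$ small and keep the endpoints away from the boundaries of the discs. The continuation therefore reaches $\sigma=0$. ∎

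**Saddle-nodes and their loops.** Let $p$ lie on an orbit $O$ of least period $\ell$ with center multiplier $1$, and put $G=F^\ell$. We recall the local theory [12, 13].

In a small neighborhood $N$ of $p$ there is a $C^3$ center manifold $W^c$, on which $G$ is
$$g(c)=c+ac^2+O(c^3).$$
We call $O$ a **saddle-node** if $a\ne0$, and then orient $c$ so that $a>0$. The curve $W^c$ lies in locally invariant manifolds $W^{cu}$ and $W^{cs}$, which are foliated by strong unstable and strong stable discs respectively.

The neighborhood $N$ has a locally invariant strong stable foliation. Let $\pi:N\to W^{cu}$ be the projection along it. Projecting further to $W^c$ along strong unstable discs extends $c$ to a continuous function on $N$ with $c\circ G=g\circ c$. Define
$$W^+=W^{cu}\cap\{c>0\},\qquad W^{uu}=W^{cu}\cap\{c=0\},$$
$$W^-=W^{cs}\cap\{c<0\},\qquad W^{ss}=W^{cs}\cap\{c=0\}.$$
Backward orbits that stay near $p$ lie in $W^+\cup W^{uu}$, and forward orbits that stay near $p$ lie in $W^-\cup W^{ss}$. All these orbits converge to $p$. Among maps with a saddle-node near $O$, the four manifolds vary continuously in the $C^1$ sense.

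If $z,Gz,\dots,G^kz\in N$ and $c(z)\ne0$, then
$$J_{k\ell}(z)\asymp\big(c(G^kz)/c(z)\big)^2, \tag{3}$$
where $\asymp$ means equality up to a bounded factor. To see this, note that $G^jz$ is within $C(\lambda^j+\lambda^{k-j})$ of its projection to $W^c$, for some $\lambda<1$. Since $J$ is Hölder continuous, we may assume $z\in W^c$. The tangent to $W^c$ is close to the center direction at $p$, so $J_{k\ell}\asymp(g^k)'$ there. Finally, $g'(c)\,(c/g(c))^2=1+O(c^2)$, and $\sum c_j^2\le C\sum(c_{j+1}-c_j)$ is bounded along the orbit. This proves (3).

An **expanding loop** is an orbit segment from $W^+$ to $W^{ss}$. A **contracting loop** is an orbit segment from $W^{uu}$ to $W^-$. Both are automatically transverse intersections. Indeed, $TW^+$ is complementary to the invariant bundle $E^s$, which is tangent to $W^{ss}$. Likewise $TW^{uu}$ is complementary to $E^{cs}$, which is tangent to $W^-$. Loops therefore persist under perturbations that retain the saddle-node.

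**Lemma 2.** *The initial point of an expanding loop is a limit of UD-$(u+1)$ periodic points. The initial point of a contracting loop is a limit of UD-$u$ periodic points.*

*Proof.* Let $x\in W^+$ and $H=F^m$, with $H(x)\in W^{ss}$ close to $p$. Take a small box $D\times B$ about $x$ with these properties: $D\subset W^+$ is a closed disc, each $\{e\}\times B$ lies in the strong stable leaf of $e$, and the slices $D\times\{v\}$ are smooth discs close to $D$.

By transversality, if $B$ is small, $\pi\circ H$ maps each slice homeomorphically onto a set containing a fixed neighborhood of $p$ in $W^{cu}$. Also $G^{-k}(D)\to p$. Hence for large $k$ and each $(e,v)\in D\times B$, there is a unique $e'\in D$ with
$$\pi H(e',v)=G^{-k}(e).$$
The point $G^kH(e',v)$ lies on the leaf of $e$, exponentially close to $e$. So it equals $(e,v')$ for some $v'\in B$.

The map $(e,v)\mapsto(e',v')$ is continuous and has a fixed point by Brouwer's theorem. This is a fixed point of $G^kH$. Its passage through $N$ ends with $c$ positive and bounded away from $0$, and begins with $c\to0$ as $k\to\infty$. By (3), its center multiplier tends to infinity.

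The construction used only the germs of $G$ and $H$ and transversality. For a contracting loop, apply it to the inverse germs. In forward time, the passage through $N$ now begins with $c$ negative and bounded away from $0$, and ends with $c\to0$. By (3), the multiplier tends to $0$. ∎

**Creating loops.** We next turn chains into loops without changing the map near the saddle-node.

**Lemma 3.** *Let $O\ni p$ be a saddle-node of $F\in\mathcal P$.*

*(a) Suppose $p\rightsquigarrow q$, where $q\notin O$ has an iterate in $W^{ss}$. Then there are maps $\Phi$, arbitrarily $C^r$-close to the identity and equal to it near $O$, such that $\Phi\circ F$ has an expanding loop.*

*(b) If $q\rightsquigarrow p$ for some $q\in W^{uu}\setminus\{p\}$, the same holds with a contracting loop.*

*Proof.* Let $B_\eta$ be the open $\eta$-neighborhood of $O$. Fix $\eta_0$ so small that $q\notin B_{\eta_0}$ and that orbits staying in $\overline B_{\eta_0}$ follow $O$, visiting $N$ every $\ell$ steps.

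(a) For $\eta<\eta_0$, take a $\delta$-chain from $p$ to $q$. Let $y$ be its first point outside $B_{\eta_0}$ after its last visit to $B_\eta$. Along subsequences, $y\to y_\eta$ as $\delta\to0$, and $y_\eta\to x$ as $\eta\to0$.

The pieces of chain between that last visit and $y$ become arbitrarily long. So $x\notin B_{\eta_0}$ has an infinite backward orbit in $\overline B_{\eta_0}$. Thus $x=F^j(w)$ for some $w\in W^+\cup W^{uu}$, which we may take as close to $p$ as we wish.

*First push.* Fix $\eta$. Choose $b=0$ on $B_{\eta/4}$ and $b=1$ outside $B_{\eta/2}$. Keep the chain from $y$ to $q$, and prolong it along the true orbit of $q$. End it at the center of a stable disc $\Sigma\subset W^{ss}$ whose forward orbit lies in $B_{\eta/4}$. The radius of $\Sigma$ does not depend on $\delta$.

For small $\delta$, all jumps occur where $b=1$. Apply Lemma 1 with $\varepsilon=\delta$ and any unstable disc of that radius about $y$. Letting $\delta\to0$ and then $\eta\to0$, we obtain maps $F_i\to F$ in $C^r$, each equal to $F$ near $O$. We also obtain points $y_i\to x$ whose $F_i$-orbits land in $W^{ss}(F_i)$.

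*Second push.* Now choose one function $b$ for all $i$, with $b=0$ on $B_{\eta_0/4}$ and $b=1$ outside $B_{\eta_0/2}$. Take $w_i\in W^+(F_i)$ with $w_i\to w$, and consider the sequence
$$w_i,\ F_iw_i,\ \dots,\ F_i^{j-1}w_i,\ y_i,\ F_iy_i,\ \dots,$$
stopped at a point of $W^{ss}(F_i)$ close to $p$. It has one jump. The size of the jump tends to $0$, and it occurs near $x$, where $b=1$.

About the endpoints take a strong unstable disc $\Delta_i\subset W^+(F_i)$ and a stable disc $\Sigma_i\subset W^{ss}(F_i)$. Their radius can be taken independent of $i$, and so small that the backward orbit of $\Delta_i$ and the forward orbit of $\Sigma_i$ lie in $B_{\eta_0/4}$.

Lemma 1, applied to $F_i$, connects $\Delta_i$ to $\Sigma_i$ with $\tau\to0$. The push does not alter the backward orbit of $\Delta_i$ or the forward orbit of $\Sigma_i$. The connection is therefore an expanding loop.

(b) Exchange the roles of the two ends. In a $\delta$-chain from $q$ to $p$, let $y$ be the last point outside $B_{\eta_0}$ before the first visit to $B_\eta$. The limit point $x$ now has an iterate $F^j(x)\in W^-\cup W^{ss}$.

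Prolong the chain backward from $q$ inside $W^{uu}$. The first push gives $F_i\to F$ and orbits from $W^{uu}(F_i)$ to points $y_i\to x$. Since $F^j$ is a local diffeomorphism, there are $x_i\to x$ with $F_i^j(x_i)\in W^-(F_i)$. Replacing $y_i$ by $x_i$ and following its orbit introduces one small jump. The second push removes that jump and connects a disc in $W^{uu}(F_i)$ to a stable disc in $W^-(F_i)$. ∎

**Lemma 4.** *Under either assumption of Theorem 1, a saddle-node satisfies both hypotheses of Lemma 3.*

*Proof.* In case (ii), any two points are joined by chains. For (b), use any $q\in W^{uu}\setminus\{p\}$. For (a), use a point of $W^{ss}\setminus\{p\}$ or a preimage of $p$ outside $O$.

In case (i), any two points of $A$ are joined by chains. The core $A$ contains $W^+\cup W^{uu}$, which gives (b). For (a) it suffices to find $q\in A\setminus O$ with $G(q)\in W^{ss}$.

Choose $x_k\in W^+$ tending to $p$. A dense trajectory in $A$ splits into $\ell$ trajectories of $G$. One of them, $(y_i)$, accumulates at infinitely many $x_k$. So there are times $i_k\to\infty$ with $y_{i_k}\to p$ and $c(y_{i_k})>0$.

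Fix a small open ball $N'$ about $p$ with closure in $N$. The trajectory $(y_i)$ does not converge to $p$, so it leaves $N'$ infinitely often. Let $j_k$ be its last time outside $N'$ before $i_k$. Since $g$ preserves sign and $g(c)\ge c$,
$$0<c(y_{j_k+1})\le c(y_{i_k})\to0.$$
Let $q\in A\setminus N'$ be a limit of the points $y_{j_k}$. Then $c(Gq)=0$, and the forward $G$-orbit of $Gq$ stays in $\overline{N'}$. Hence $Gq\in W^{ss}$. Finally $q\notin O$, since otherwise $q=Gq=p\in N'$. ∎

**Proofs of Theorem 1 and its corollaries.** We use the classical description of periodic orbits in generic families [13, 14]. Its proof is local along an orbit, so it also applies to noninvertible maps and to skew products. Since center multipliers are positive, it says the following. For each $\ell$, an open dense set $\mathcal O_\ell$ of families has only finitely many pairs $(t,O)$ with $O$ nonhyperbolic and of period at most $\ell$. Each is a generically unfolding saddle-node at an interior parameter. These pairs move continuously with the family, and their number is locally constant.

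On $\mathcal O_\ell$, count the pairs that have an expanding loop, and separately those that have a contracting loop. Loops persist, so both counts are lower semicontinuous. They are locally bounded integers, and hence locally constant on an open dense subset of $\mathcal O_\ell$. The intersection of these subsets over $\ell$ is residual.

Take a family in this intersection, and a pair $(t_0,O)$ as in Theorem 1. Suppose $O$ lacks one of the two kinds of loop. Lemmas 3 and 4 give $\Phi$ arbitrarily close to the identity such that the family $\Phi\circ F_t$ has the same saddle-node $(t_0,O)$, now with the missing loop. All previous loops persist. One count has therefore increased, which is a contradiction.

So $O$ has both loops. Their initial points lie in $A$, and Lemma 2 gives periodic points of both UD values arbitrarily close to them. These periodic points lie in the trapping region, and hence in $A$. This proves Theorem 1. ∎

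For Corollary 1, note that hyperbolic periodic orbits persist inside the trapping region. So UDV is an open condition on $t$, and there is no UDV at $t_*$. By Theorem 1, all periodic orbits in $A_{t_*}$ are hyperbolic, with one UD value. As $t\to t_*$, orbits of bounded period in $A_t$ can accumulate only on these. This gives the first assertion.

If there is UDV at a nearby $t$, choose an orbit in $A_t$ whose UD value does not occur at $t_*$, and continue it toward $t_*$. It cannot arrive there, so it loses hyperbolicity at an intermediate parameter. By the first assertion, the periods of these nonhyperbolic orbits diverge as $t\to t_*$. ∎

For Corollary 2, let $t_*$ be the first non-Anosov parameter. The earlier maps are transitive by structural stability, so their limit $F_{t_*}$ is chain transitive. It has no UDV, since UDV would persist to the Anosov side. By Theorem 1(ii), all its periodic orbits are hyperbolic with one UD value. Their stable and unstable manifolds are tangent either to $E^s\oplus E^c$ and $E^u$, or to $E^s$ and $E^c\oplus E^u$. In both cases they are transverse. ∎

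**Proof of Theorem 2.** Generically all periodic orbits are hyperbolic. For a hyperbolic orbit $O$ and a set $U$ from a countable basis of open sets, consider two properties:

(P1) The unstable set of $O$ meets $U$.

(P2) An orbit homoclinic to $O$ passes through $U$.

Homoclinic orbits are automatically transverse, for the same reason as loops. Both properties therefore persist. By the counting argument above, a generic $F$ already has each of them that can be created by arbitrarily small perturbations.

Let $O$ lie in a chaotic attractor $A$, and let $U$ meet $A$. Take a point $x\notin O$ in the strong unstable manifold of $O$; then $x\in A$. Form a chain that follows the backward orbit of $x$ from near $O$, jumps at $x$ onto a dense trajectory, and ends near a fixed point of the set $U\cap A$. Apply Lemma 1 with $b=0$ near $O$, $b=1$ near $x$, and $\Delta$ a strong unstable disc near $O$. The jump can be made arbitrarily small, so this creates (P1). Hence $F$ itself satisfies (P1).

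Now choose $x\in U\setminus O$ in the unstable set of $O$. A dense trajectory repeatedly approaches $O$ from outside a fixed neighborhood. As in Lemma 4, this gives $q\in A\setminus O$ in the stable set of $O$. Form a chain that follows the backward orbit of $x$, jumps at $x$ onto the dense trajectory, and later jumps to $q$ and follows it to near $O$.

Apply Lemma 1 with $b=0$ near $O$ and $b=1$ near $x$ and $q$. It gives a homoclinic orbit for an arbitrarily small perturbation. The number of steps before $x$ is fixed, so this orbit passes through $U$. Hence $F$ satisfies (P2).

The Birkhoff–Smale theorem now gives periodic points in $U$ with the UD value of $O$. For small $U$ they lie in $A$. Finally, evaluation of a family at a fixed $t$ is continuous and open, so it pulls residual sets back to residual sets. This gives the claim for rational $t$. ∎

**Torus maps and their route to multi-chaos.** Let $\mathcal T$ be the set of $C^r$ skew products $(dx,f(x,y))$ of the torus with $0<|f_y|<d$, such that $|f_y(x_1,\cdot)|>1$ for some fixed point $x_1$ of $x\mapsto dx$. Either sign of $f_y$ is allowed. The set $\mathcal T$ is open among skew products, and it contains (1), with $x_1=1/2$.

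For $F\in\mathcal T$, the torus is a chaotic attractor. Indeed, any open set contains a vertical segment over a preimage of $x_1$. An iterate of that segment covers the circle over $x_1$. The corresponding iterate of the open set contains a strip, and a later iterate covers the torus. The circle over $x_1$ also carries repellers. So UDV here just means that a saddle exists.

Consider a family close to (1). It has no saddle near $\alpha=0$, and it has one at $\alpha=3/2$. Let $\alpha_{MC}$ be the infimum of the parameters with UDV. If the family is generic, Corollary 1 shows that *every periodic orbit is a hyperbolic repeller for all $\alpha\le\alpha_{MC}$*. By Theorem 2, multi-chaotic parameters accumulate at $\alpha_{MC}$ from above. The attractor itself never changes.

In $\mathcal T$ we can also treat almost every family, in the sense of prevalence [15].

**Theorem 3.** *Every map in $\mathcal T$ with a saddle-node has a saddle. For almost every family in $\mathcal T$, no periodic orbit has center multiplier $+1$ at any limit of parameters without UDV.*

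*Proof.* Let $p$ be a saddle-node. Its center manifold lies in its vertical fiber. The center rate near $p$ is close to $1$, so the local strong unstable foliation is $C^2$ by the section theorem of [12]. We therefore have $C^2$ coordinates, with $\xi=x-x_p$, in which
$$G(\xi,c)=(d^\ell\xi,\ g(c)).$$
Fix a small interval $I=[-2\gamma,-\gamma]$ of values of $c$, with midpoint $e$. On $I$ we have $|g^k|\asymp1/k$ and $(g^k)'\asymp k^{-2}$.

Preimages of $x_1$ and of $x_p$ are dense in the circle. So for each large $n$ there is a small $\xi_n$ whose base orbit does three things in turn. It comes close to $x_1$ after a bounded number of steps. It then stays for $n$ steps where $|f_y|\ge\kappa>1$. After a bounded number of further steps it lands exactly on $x_p$.

Let $H_n$ be the resulting map from the fiber over $\xi_n$ to the fiber of $p$, and let $\Lambda_n\ge\kappa^n/C$ be the modulus of its derivative at $c=0$. By uniform expansion, $H_n$ has bounded distortion on intervals whose image wraps at most three times around the circle. Choosing a preimage of $e$ on the second turn gives $c_n<0$ with
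$$H_n(c_n)=e,\qquad |c_n|\asymp1/\Lambda_n.$$
Choose $k$ with $g^k(e)\le c_n<g^{k+1}(e)$. Then $k\asymp\Lambda_n$, and $g^k(I)$ lies within $O(k^{-2})$ of $c_n$. Hence $H_n\circ g^k$ maps $I$ to within $O(1/k)$ of $e$, with derivative $O(1/k)$.

There is a periodic base orbit that follows $x_p$ for $k\ell$ steps and then makes the same excursion. It starts the excursion within $O(d^{-k})$ of $\xi_n$. This changes $H_n$ by at most $C^nd^{-k}$ in $C^1$, which is negligible because $k\ge\kappa^n/C$. The true return map is thus a contraction of $I$. Its fixed point is a saddle.

Saddles persist, so it remains to show that in almost every family all orbits with multiplier $+1$ are saddle-nodes. Fix $\ell$. Add to $f$ a trigonometric polynomial $P$ from a finite-dimensional space that interpolates arbitrary 2-jets at any $\ell$ distinct points. Over each base point of period dividing $\ell$, let $\varphi(t,y,P)$ be the $\ell$-step fiber map.

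At points of least period $\ell$, the equations
$$\varphi=y,\qquad \varphi_y=1,\qquad \varphi_{yy}=0$$
are independent, as one sees by varying the jet at the last point of the orbit only. They define a $C^1$ manifold of codimension three in $(t,y,P)$. Its projection to the space of $P$ has measure zero. A countable intersection of prevalent sets is prevalent, which finishes the proof. ∎

**Period doubling.** The orientation hypothesis cannot be dropped from Theorem 1. Reverse the sign of the second component of (1), and take any $C^3$-close family of skew products. It has a fixed point $p_\alpha$ near the origin, whose multiplier crosses $-1$ near $\alpha=1$. There are no saddles for $\alpha\le1/2$, since then $|f_y|>1$.

For $\alpha\ge1/2$, the unperturbed function $\psi=\log|f_y|$ has a unique, nondegenerate minimum at the origin. After perturbation, $d\psi(p_\alpha)$ is small. Since $1$ is not an eigenvalue of $DF(p_\alpha)$, there is a small smooth function $v$ with
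$$dv(p_\alpha)\,\big(DF(p_\alpha)-\mathrm{Id}\big)=-d\psi(p_\alpha).$$
Then $\psi+v\circ F-v$ has its unique minimum exactly at $p_\alpha$. Averaging along periodic orbits shows that every other periodic orbit has a larger center exponent than $p_\alpha$.

So UDV begins exactly when the multiplier of $p_\alpha$ crosses $-1$, for an open set of families. This agrees with the period doubling found in [1] for the Kostelich map, whose multiplier at the origin is also negative. By Theorem 3, it is the only periodic route available to almost every family in $\mathcal T$.

**Discussion.** A saddle-node amplifies center errors on one side and damps them on the other. In a generic transitive attractor, trajectories use each side separately, and so both unstable dimensions are already present. For an oriented center this leaves no periodic route to multi-chaos. In particular, no list of periodic orbits of bounded period can locate the transition exactly.

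Our results have limits. Theorem 1 concerns generic families, and we have proved a statement about almost every family only in $\mathcal T$. Maps with critical points are not covered. Neither are centers of dimension two or more, where Hopf bifurcations become possible. In the examples, $\alpha_{MC}$ is the first onset of multi-chaos, and we do not know whether mono-chaotic windows accumulate on it from above. Corollary 1 would apply to the endpoints of any such window as well.
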